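\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[leqno]{amsmath}
\usepackage{geometry}
\title{A short proof of the $C^0$ estimate\\ for the quaternionic Calabi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jpar}{\partial_J}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{Vol}

\begin{document}
\maketitle

\textbf{Abstract:} We give a short proof of Sroka's uniform bound for solutions of the quaternionic Monge-Amp\`ere equation on a compact HKT manifold, with the right hand side measured in $L^q$ for any $q>2n$. The torsion is absorbed by completing a square after a single integration by parts. The only other analytic tools are the Sobolev inequality and the Green function of the Riemannian Laplacian.

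\section{Introduction and preliminaries}

This note concerns the zero order a priori estimate in the Calabi problem for hyperK\"ahler with torsion (HKT) metrics. We first fix the notation, which agrees with that of \cite{Sr20}.

Let $M$ be a connected manifold of real dimension $4n$, without boundary, carrying complex structures $I$, $J$, $K$ which act on $TM$ from the right and satisfy $IJK=-id_{TM}$. A Riemannian metric $g$ invariant under all three is called hyperhermitian. Types of forms and the operators $\partial$, $\overline{\partial}$ always refer to $I$. Writing $\omega_L=g(\cdot L,\cdot)$, one attaches to $g$ the non-degenerate $(2,0)$ form $\Omega=\omega_J-\ii\omega_K$.

\begin{definition}
The hyperhermitian manifold $(M,I,J,K,g)$ is HKT when $\partial\Omega=0$, cf. \cite{GP00}.
\end{definition}

The structure $J$ acts on forms by $J\gamma=\gamma(\cdot J,\dots,\cdot J)$, and $\jpar=J^{-1}\circ\overline{\partial}\circ J$ is the twisted Dolbeault operator of \cite{V02}. A $(2k,0)$ form $\gamma$ is q-real if $J\gamma=\overline{\gamma}$. A q-real $(2,0)$ form is q-positive, written $\gamma\geq0$, if $\gamma(Z,\overline{Z}J)\geq0$ for all $(1,0)$ vectors $Z$. For $\gamma=\Omega$ this inequality is strict when $Z\neq0$. Given a $(1,0)$ form $\xi$ we put
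\[ \xi^*:=J^{-1}\overline{\xi}. \]
The map $\xi\mapsto\xi^*$ is antilinear, $\xi^{**}=-\xi$, and $\jpar u=(\partial u)^*$ for a real function $u$. We need two standard pointwise facts, cf. Section 2 of \cite{AV06} for the first one.
\begin{itemize}
\item[(P1)] Each form $\xi\wedge\xi^*$ is q-positive, and a product of $n$ q-positive $(2,0)$ forms is a non-negative multiple of $\Omega^n$.
\item[(P2)] For real $u$ one has $\partial u\wedge\jpar u\wedge\Omega^{n-1}=\frac1{4n}|\nabla u|^2\,\Omega^n$.
\end{itemize}

\begin{remark}
For completeness, here is the verification. An orthonormal quaternionic frame gives a $(1,0)$ coframe $e_1,e_1^*,\dots,e_n,e_n^*$ with $\Omega=\sum e_i\wedge e_i^*$. If $\partial u=\sum(a_ie_i+b_ie_i^*)$, both sides of (P2) equal $\frac1n\sum(|a_i|^2+|b_i|^2)\Omega^n$.

The form $\xi\wedge\xi^*$ is q-real and its value on $(Z,\overline{Z}J)$ is $|\xi(Z)|^2+|\xi(\overline{Z}J)|^2$. Conversely, if $\gamma\geq0$, the non-negative hermitian form $\gamma(Z,\overline{W}J)$ can be written as $\sum\xi_j(Z)\overline{\xi_j(W)}$. This says that $\gamma=\sum\xi_j\otimes\xi_j^*$, so $\gamma=\frac12\sum\xi_j\wedge\xi_j^*$ by skew-symmetry. Thus for (P1) it suffices to consider $\xi_1\wedge\xi_1^*\wedge\dots\wedge\xi_n\wedge\xi_n^*$. Being q-real, this is a real multiple of $\Omega^n$. The multiple is non-zero exactly when $(\xi_i)$ is a basis for the quaternionic structure defined by $\ii$ and $*$. It is positive for the basis $(e_i)$, hence for every basis, as $GL_n(\hh)$ is connected.
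\end{remark}

The following analogue of Yau's theorem \cite{Y78} was proposed by Alesker and Verbitsky \cite{AV10}, at first for manifolds with holomorphically trivial canonical bundle.

\begin{conjecture*}
For every smooth function $F$ on a compact HKT manifold there are a smooth function $\phi$ and a constant $A>0$ with $\Omega+\partial\jpar\phi\geq0$ and $(\Omega+\partial\jpar\phi)^n=Ae^F\Omega^n$.
\end{conjecture*}

It was confirmed on flat hyperK\"ahler manifolds by Alesker \cite{A13} and on all hyperK\"ahler manifolds by Dinew and Sroka \cite{DS23}. The $C^0$ estimate is known in much greater generality. After the special cases treated in \cite{AV10,AS13}, Alesker and Shelukhin \cite{AS17} established it on every compact HKT manifold, for a bounded right hand side. Sroka \cite{Sr20} found a shorter argument, modelled on \cite{Ch87,TW10}, which needs only an $L^q$ bound with $q>2n$. It combines a Cherrier type inequality, proved by an induction over mixed Monge-Amp\`ere terms, with Moser iteration.

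Two later proofs apply to all compact hyperhermitian manifolds. In \cite{Sr24} Sroka reached the sharp range $q>2$ by the method of Guo and Phong. This rests on the solvability of auxiliary complex Monge-Amp\`ere equations and on exponential integrability of plurisubharmonic functions. The shortest earlier proof we know is that of Gentili and Vezzoni \cite[Section 2]{GV24}, written for a general class of equations with a fixed smooth right hand side. Following B\l ocki \cite{B05} and Sz\'ekelyhidi \cite{Sz18}, it uses the Alexandrov-Bakelman-Pucci principle, two inequalities comparing real, complex and quaternionic Hessian determinants, and the Krylov-Safonov weak Harnack inequality along chains of balls.

Our purpose is to prove the main theorem of \cite{Sr20}, in its full range of exponents, with none of these tools.

\begin{theoremletter}\label{main}
Let $(M,I,J,K,g)$ be a compact HKT manifold of quaternionic dimension $n$, let $q>2n$ and $F\in C^\infty(M)$. Every smooth solution of
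\[ \tag{1.1}\label{1.1}
\begin{cases}
(\Omega+\partial\jpar\phi)^n=e^F\Omega^n\\
\Omega+\partial\jpar\phi\geq0\\
\sup_M\phi=0
\end{cases}\]
satisfies $\|\phi\|_{L^\infty}\leq C$, where $C$ depends only on the HKT structure, $q$ and $\|e^F\|_{L^q}$.
\end{theoremletter}

Write $\Omega_\phi=\Omega+\partial\jpar\phi$. The integral proofs, going back to \cite{Y78}, begin by factoring $\Omega_\phi^n-\Omega^n$. As $\overline{\Omega^n}$ need not be closed, integration by parts then leaves a torsion term containing powers of $\Omega_\phi$, and most of \cite{Sr20} is spent on estimating it. We factor
\[ \Omega_\phi^n-\left(\tfrac12\Omega\right)^n \]
instead. This produces an extra positive term with the same powers of $\Omega_\phi$. For a test function supported where $\phi$ is close to its minimum, that term completes the square. The outcome, Lemma \ref{energy}, is the energy inequality one would have for the Poisson equation. It gives a lower bound for the volume of a sublevel set, Lemma \ref{volume}, and a bound for $\int_M\log(1-\phi)$, Lemma \ref{logbound}, ends the proof. No induction or iteration is involved, and the $L^1$ estimate of \cite{AS13}, which \cite{AS17,Sr20,Sr24} rely on, is not needed. We do not recover the stronger result of \cite{Sr24}.

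The contribution of this note is the proof of Lemma \ref{energy}. Its closest precedent known to us is the modified comparison principle of Ko\l odziej and Nguyen \cite{KN15} on hermitian manifolds. There, too, torsion is controlled on thin sublevel sets with the help of a fraction of the background form, by an induction over mixed masses. Lemma \ref{volume} is the classical truncation argument of De Giorgi and Stampacchia in the form of a differential inequality, cf. Chapter 2 of \cite{LU68}. Taking the logarithm in Lemma \ref{logbound} is a device familiar from \cite{M61}. Concluding from the volume of a sublevel set follows \cite{B05,TW10,Sr20}.

\section{The $C^0$ estimate for the equation (\ref{1.1})}

Volumes and $L^p$ norms refer to $dV=\Omega^n\wedge\overline{\Omega^n}$, a positive constant multiple of the Riemannian volume form. The letters $c$, $C$ stand for positive constants, not always the same, which depend only on the data named in Theorem \ref{main}. We fix a solution $\phi$ of (\ref{1.1}) and put $m=\inf_M\phi$.

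Define the $(1,0)$ form $\beta$ by $\partial\overline{\Omega^n}=\beta\wedge\overline{\Omega^n}$. Since $M$ is compact and $\Omega$ is strictly q-positive, there is $\epsilon\in(0,1]$, determined by the HKT structure, such that
\[ \tag{2.1}\label{2.1} \Omega-\epsilon\,\beta\wedge\beta^*\geq0. \]
Subsection 2.1 contains the only use of the Monge-Amp\`ere equation itself. Theorem \ref{main} is deduced in Subsection 2.2.

\subsection{An energy inequality for the quaternionic Monge-Amp\`ere equation}

\begin{lemma}\label{energy}
For $m<s\leq m+\epsilon$ the function $v=\max\{s-\phi,0\}$ satisfies
\[ \int_M|\nabla v|^2\,dV\leq n2^{n+2}\int_M v\,e^F\,dV. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $\alpha=\sum_{k=0}^{n-1}\Omega_\phi^k\wedge(\frac12\Omega)^{n-1-k}$. Then $\partial\alpha=0$ by the HKT condition, and
\[ \tag{2.2}\label{2.2}
(e^F-2^{-n})\,\Omega^n=\Omega_\phi^n-\left(\tfrac12\Omega\right)^n=\partial\jpar\phi\wedge\alpha+\tfrac12\,\Omega\wedge\alpha. \]
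For $(1,0)$ forms $\xi$, $\eta$ define $\langle\xi,\eta\rangle$ pointwise by $\xi\wedge\eta^*\wedge\alpha=\langle\xi,\eta\rangle\,\Omega^n$. This pairing is sesquilinear and $\langle\xi,\xi\rangle\geq0$ by (P1), so it is hermitian. Moreover
\[ \tag{2.3}\label{2.3}
\frac{\Omega\wedge\alpha}{\Omega^n}\geq v\langle\beta,\beta\rangle,
\qquad
\langle\partial v,\partial v\rangle\geq\frac{|\nabla v|^2}{n2^{n+1}}. \]
Both inequalities come from (P1). For the first, $0\leq v\leq\epsilon$ and (\ref{2.1}) give $\Omega-v\,\beta\wedge\beta^*\geq0$. For the second, keep only the term $k=0$ of $\alpha$ and use (P2).

We have $\jpar\phi=-(\partial v)^*$ on $\{v>0\}$, and $dv=0$ almost everywhere on $\{v=0\}$. Hence Stokes' theorem, applied to the Lipschitz $(2n-1,2n)$ form $v\,\jpar\phi\wedge\alpha\wedge\overline{\Omega^n}$, gives
\[ \int_M v\,\partial\jpar\phi\wedge\alpha\wedge\overline{\Omega^n}
=-\int_M(\partial v+v\beta)\wedge\jpar\phi\wedge\alpha\wedge\overline{\Omega^n}
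=\int_M\langle\partial v+v\beta,\partial v\rangle\,dV. \]
Now multiply (\ref{2.2}) by $v\,\overline{\Omega^n}$, integrate and take real parts. With (\ref{2.3}) we get
\begin{align*}
\int_M v\,e^F\,dV
&\geq\int_M\Big(\langle\partial v,\partial v\rangle+v\re\langle\beta,\partial v\rangle+\tfrac12v^2\langle\beta,\beta\rangle\Big)\,dV\\
&=\frac12\int_M\Big(\langle\partial v,\partial v\rangle+\langle\partial v+v\beta,\partial v+v\beta\rangle\Big)\,dV\\
&\geq\frac1{n2^{n+2}}\int_M|\nabla v|^2\,dV,
\end{align*}
which is the claim.
\end{proof}

\subsection{The $C^0$ estimate}

We use two textbook facts about the compact connected Riemannian manifold $(M,g)$ of dimension $4n$, see Chapters 2 and 4 of \cite{Au98}. The first is the Sobolev inequality: for Lipschitz $u$,
\[ \tag{2.4}\label{2.4}
\|u\|_{L^p}^2\leq C\int_M\left(|\nabla u|^2+u^2\right)dV,\qquad p=\frac{4n}{2n-1}. \]
The second is Green's formula for $\Delta=\operatorname{div}\nabla$: there is a kernel $G\geq0$, depending only on $g$, with $\int_MG(x,\cdot)\,dV\leq C$ for all $x$, such that for smooth $u$
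\[ \tag{2.5}\label{2.5}
\frac1{\vol(M)}\int_Mu\,dV=u(x)+\int_MG(x,\cdot)\,\Delta u\,dV. \]

\begin{lemma}\label{volume}
One has $\vol\{\phi<m+\epsilon\}\geq c$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{volume}]
Put $\mu(s)=\vol\{\phi<s\}$ and $\delta=1-\frac2p-\frac1q=\frac1{2n}-\frac1q>0$. Let $s$ and $v$ be as in Lemma \ref{energy}, and note that $v^2\leq v$. By (\ref{2.4}), that lemma and H\"older's inequality,
\[ \|v\|_{L^p}^2\leq C\int_Mv\,(e^F+1)\,dV\leq C\,\|v\|_{L^p}\,\|e^F+1\|_{L^q}\,\mu(s)^{\frac1p+\delta}. \]
Thus $\|v\|_{L^p}\leq C\mu(s)^{\frac1p+\delta}$ and
\[ a(s):=\int_m^s\mu(t)\,dt=\int_Mv\,dV\leq\|v\|_{L^p}\,\mu(s)^{1-\frac1p}\leq C\mu(s)^{1+\delta}. \]
On $(m,m+\epsilon]$ the function $a$ is positive and Lipschitz, with $a'=\mu$ almost everywhere. So the last inequality reads $\big(a^{\delta/(1+\delta)}\big)'\geq c$ almost everywhere. Integrating it,
\[ c\,\epsilon\leq a(m+\epsilon)^{\frac\delta{1+\delta}}\leq C\mu(m+\epsilon)^\delta, \]
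and the lemma follows.
\end{proof}

\begin{lemma}\label{logbound}
The function $w=\log(1-\phi)\geq0$ satisfies $\int_Mw\,dV\leq C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{logbound}]
The operator $Lu=4n\re\left(\partial\jpar u\wedge\Omega^{n-1}/\Omega^n\right)$ on real functions annihilates constants and, by (P2), has the same principal symbol as $\Delta$. Hence $L=\Delta+X$ for a smooth vector field $X$ determined by the HKT structure. Applying (P1) to $\Omega_\phi\wedge\Omega^{n-1}$ gives $L\phi\geq-4n$. Since $1-\phi\geq1$,
\[ \Delta w=Lw-Xw=\frac{-L\phi}{1-\phi}-|\nabla w|^2-Xw\leq4n+\tfrac14|X|^2\leq C. \]
It remains to apply (\ref{2.5}) to $w$ at a maximum point $x$ of $\phi$, where $w(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $-m>1$. As $\epsilon\leq1$, we have $w\geq\log(-m)$ on the set $\{\phi<m+\epsilon\}$. Lemmas \ref{volume} and \ref{logbound} yield
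\[ c\log(-m)\leq\int_Mw\,dV\leq C, \]
that is, $\|\phi\|_{L^\infty}=-m\leq e^{C/c}$.
\end{proof}

\end{document}
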